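\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\len}{\mathsf{len}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{{\bf Near-optimal dimension reduction for finite trees in $\ell_1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $O(\e^{-2}\log n)$ dimensions suffice to embed any $n$-point tree metric
into $\ell_1$ with distortion $1+\e$. This improves the bound
$O(\e^{-4}\log\frac1\e\,\log n)$ of Lee, de Mesmay, and Moharrami, and for $n\ge\e^{-2}$
it is optimal up to a factor $O(\log\frac1\e)$. In two ranges we find the optimal
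dimension up to constant factors. It is $\Theta(\min\{n,\e^{-2}\})$ when $n$ is at most a
fixed power of $1/\e$, and it is $\Theta(1+\log n/\log D)$ for every distortion $D\ge2$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Give each edge $e$ of a finite tree $T=(V,E)$ a length $\len(e)>0$, and let $d_T(x,y)$ be
the length of the path joining $x$ to $y$. The space $(V,d_T)$ is a {\em tree metric}.
(Edges of length zero can be contracted, so nothing is lost by excluding them.)
Write $\ell_1^k$ for $(\R^k,\|\cdot\|_1)$. A map $f:V\to\ell_1^k$ has {\em distortion} at
most $D$, or is a {\em $D$-embedding}, if there is a $\lambda>0$ such that
$$
\lambda\, d_T(x,y)\le\|f(x)-f(y)\|_1\le D\lambda\, d_T(x,y)\qquad\text{for all }x,y\in V.
$$
For $n\ge2$, let $k(n,D)$ be the least $k$ such that every tree metric on at most $n$
points has a $D$-embedding into $\ell_1^k$. Using one coordinate per edge shows that
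$k(n,1)\le n-1$. We ask how fast $k(n,D)$ decreases when some distortion is allowed.

\subsection{Dimension reduction in $\ell_1$}

In Hilbert space, any $n$ points can be $(1+\e)$-embedded into $O(\e^{-2}\log n)$
dimensions \cite{JL84}. General subsets of $\ell_1$ behave differently: $O(n/\e^2)$
dimensions suffice \cite{NR13}, and $n^{\Omega(1/D^2)}$ may be necessary for distortion $D$
\cite{BC05}. Trees are a basic family for which much more is possible. The work of Charikar
and Sahai \cite{CS02}, with an observation of Gupta, gives
$k(n,1+\e)=O(\e^{-2}\log^2n)$. Lee, de Mesmay, and Moharrami \cite{LMM13} obtained the
correct dependence on $n$ by proving
$$
k(n,1+\e)=O\left(\e^{-4}\log\tfrac1\e\,\log n\right).
$$
To our knowledge these are the best previous bounds for general trees. For unweighted
complete trees, \cite{LMM13} achieves $O(\e^{-2}\log n)$. In the other direction, Lee and
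Moharrami \cite[Theorem 1]{LM13} showed that for $\e<\frac1{16}$ and $n\ge\e^{-2}$, any
$(1+\e)$-embedding of the unweighted $n$-point star into $\ell_1^k$ has
\begin{equation}\label{eq:LM}
k=\Omega\left(\frac{\log n}{\e^2\log(1/\e)}\right).
\end{equation}
Our main theorem shows that the exponent of $\e$ in \eqref{eq:LM} is the right one for all
trees.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $\e\in(0,1]$, we have $k(n,1+\e)=O(\e^{-2}\log n)$. The embedding can
be found by a randomized algorithm in expected polynomial time.
\end{theorem}

One might guess that Theorem \ref{thm:main} is sharp as soon as $n$ is a large enough power
of $1/\e$. This is false: in the polynomial range, it is the lower bound \eqref{eq:LM} that
is sharp.

\begin{theorem}\label{thm:poly}
Let $\e\in(0,\frac12]$, $p\ge1$, and $2\le n\le\e^{-p}$. Then $k(n,1+\e)=O(p^7\e^{-2})$.
Moreover, $k(n,1+\e)=\Theta(\min\{n,\e^{-2}\})$ with constants depending only on $p$.
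\end{theorem}

The same framework determines the trade-off for all large distortions.

\begin{theorem}\label{thm:large}
For all $n\ge2$ and $D\ge2$, we have $k(n,D)=\Theta(1+\log n/\log D)$.
\end{theorem}

Theorem \ref{thm:large} was known for bounded $D$ by \cite{LMM13}. It also follows from
Gupta's Euclidean embeddings \cite{Gupta00} once $D$ exceeds a fixed power of $\log n$.
The range in between appears to be new.

We do not determine $k(n,1+\e)$ up to a constant factor when $\e\to0$ and $n$ is
superpolynomial in $1/\e$. There a gap of at most $O(\log\frac1\e)$ remains. As far as we
know, this gap is open even for stars. It is analogous to the gap between the
Gilbert--Varshamov and linear programming \cite{MRRW77} bounds for codes of low rate.

\subsection{Notation}

We put $[m]=\{1,\ldots,m\}$, and write $A\lesssim B$ if $A\le CB$ for a universal constant
$C$. Every tree is rooted at one of its leaves, called $r$, and $P_x$ is the path from $r$
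to $x$. The indicator vector of a set $A$ is $\mathbf 1_A$.

\subsection{Proof outline and related work}

\noindent{\bf Scale selection.}
As in \cite{CS02,LMM13}, we split the tree into descending paths, called colors, so that
each root-leaf path meets $O(\log n)$ of them. A long path with many competitors nearby has
to be spread over many coordinates. We spread it with the scale selectors of \cite{LMM13},
restated as a rule for filling a table of boxes. This gives an isometric embedding $G$ of
high dimension. The functions $\kappa$ and $\varphi$ below are also taken from
\cite{LMM13}, up to small changes.

\medskip\noindent{\bf Hashing.}
We then apply one sparse random linear map to $G$. A color uses the same random coordinates
at every scale, so the folding, re-randomization, and merging of scales in \cite{LMM13} are
not needed. The loss for a pair $x,y$ is bounded by counting collisions in the level sets of
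$G(x)-G(y)$. This is how Berinde et al.\ \cite{BGIKS08} derive $\ell_1$ estimates from
expansion; Indyk and Razenshteyn \cite{IR13} applied the idea to restricted families of
supports.

\medskip\noindent{\bf The Local Lemma.}
Our main observation is that each such level set has a short description which does not
mention edge lengths or scales. The sizes of these descriptions, weighted by scale, sum to
$O(d_T(x,y))$ (Lemma \ref{lem:cost}). This lets the Lov\'asz Local Lemma handle arbitrary
weighted trees. In \cite{LMM13} it was used only for complete trees, where the construction
is closely related to Schulman's tree codes \cite{Schulman96}.

\medskip
Theorems \ref{thm:poly} and \ref{thm:large} use the same map $G$. For the first, we replace
hashing by a product of two Reed--Solomon set systems \cite{KS64}, applied on overlapping
windows in the spirit of the tree codes of \cite{EKS94}. For the second, colors become small
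subtrees, which we draw in the plane (compare \cite{Gupta00,BMMV03}), and collision bounds
become small-ball estimates.

\section{Warm-up: Stars}\label{sec:stars}

Stars show where the bounds come from. For nonnegative vectors $u,u'$,
\begin{equation}\label{eq:overlap}
\|u-u'\|_1=\|u\|_1+\|u'\|_1-2\sum_i\min(u_i,u'_i).
\end{equation}
Suppose that the sets $A_v\subseteq[k]$ have size $w$ and pairwise intersections of size at
most $\e w$. Sending the center of a star to $0$ and the leaf $v$ to $\mathbf 1_{A_v}/w$
then gives distortion at most $1/(1-\e)$. Random sets achieve $k\lesssim\e^{-2}\log n$. If
$n\le\e^{-p}$, the graphs of polynomials of degree $O(p)$ over a field of size $O(p/\e)$
achieve $k\lesssim p^2\e^{-2}$. Sections \ref{sec:embedding} and \ref{sec:poly} extend these
two standard constructions to all trees.

Stars also supply the lower bounds.

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:poly} and \ref{thm:large}]
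Trivially $k(n,D)\ge1$. For Theorem \ref{thm:poly}, let $m=\min\{n,\lfloor\e^{-2}\rfloor\}$;
we may assume $m>256$. Applying \eqref{eq:LM} to the $m$-point star with the error parameter
$m^{-1/2}\ge\e$ gives $k(n,1+\e)=\Omega(m)$.

For Theorem \ref{thm:large}, normalize a $D$-embedding of the $n$-point star into $\ell_1^k$
to be $1$-Lipschitz. The open balls of radius $1/D$ around the leaves are disjoint and lie
in one ball of radius $1+1/D$. Comparing volumes gives $n-1\le(D+1)^k$.
\end{proof}

\section{Colors and scales}\label{sec:colors}

Fix a tree $T$ with at least two and at most $n$ vertices, and an integer $Q\ge2$. We will
have $Q=2$ everywhere except in this section and Section \ref{sec:large}. Put
$$
H=\lfloor1+2\log_Qn\rfloor .
$$

\subsection{Colorings}

Let $s(e)$ be the number of leaves below the edge $e$, counting its lower endpoint. We color
the edges from the top down. The edge at $r$ starts a color $c_0$. For a color $c$, let
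$s(c)$ be the value of $s$ on the edge that starts it. An edge $e$ whose parent edge has
color $c$ also receives color $c$ if $s(e)>s(c)/Q$. Otherwise $e$ starts a new color, called
a {\em child} of $c$. The colors thus form a rooted tree, in which each color counts among
its own ancestors and descendants. The edges of color $c$ form a subtree $\gamma_c$, rooted
at its top vertex $v_c$.

Set $\kappa(c_0)=\varphi(c_0)=1$, and for a child $b$ of $c$ set
$$
\kappa(b)=\left\lceil\log_Q\frac{s(c)}{s(b)}\right\rceil\ge1,\qquad
\varphi(b)=\varphi(c)+\kappa(b).
$$

\begin{lemma}\label{lem:colors}
For every color $c$, the following hold.
\begin{enumerate}
\item[(a)] The tree $\gamma_c$ has fewer than $Q$ leaves other than $v_c$. For $Q=2$ it is a
descending path.
\item[(b)] We have $\varphi(c)\le H$, and $\sum_bQ^{-\kappa(b)}\le1$, where $b$ runs over the
children of $c$.
\item[(c)] For each $m\ge0$, at most $Q^m$ descendants $b$ of $c$ have
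$\varphi(b)=\varphi(c)+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lowest edges of $\gamma_c$ lie above disjoint sets of leaves of $T$, each of size more
than $s(c)/Q$. This gives (a). For a child $b$ of $c$ we have $s(c)/s(b)\ge Q$, hence
$\kappa(b)\le2\log_Q(s(c)/s(b))$, and telescoping bounds $\varphi$ by $H$. Finally, every
descendant $b$ of $c$ has $s(b)\ge Q^{\varphi(c)-\varphi(b)}s(c)$, and incomparable colors
lie above disjoint sets of leaves. Applying this to the children of $c$, and to the
descendants with a given value of $\varphi$, proves the rest.
\end{proof}

\subsection{Scale assignment}

A {\em box} is a pair $(i,j)\in\Z\times[H]$. It has {\em level} $i$, {\em row} $j$, and
{\em capacity} $2^i$. Boxes are ordered by level, and within a level by row.

For $x\in V$, walk from $r$ to $x$ and pour the distance traveled into boxes. A box is
{\em opened} when it first receives a positive amount. While the walk is in $\gamma_c$, the
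{\em available} boxes are those in rows $j\le\varphi(c)$ that were not opened before it
entered $\gamma_c$. These are used in order, each being filled to capacity before the next
is opened. A partly filled box is abandoned when the walk leaves $\gamma_c$.

Formally, let $\len_c(x)$ be the length of $P_x\cap\gamma_c$. An available box of level $i$
receives $\min\{2^i,\max\{0,\len_c(x)-z\}\}$ from $c$, where $z<\infty$ is the total capacity
of the available boxes preceding it. All of row $\varphi(c)$ is available, so these amounts
sum to $\len_c(x)$. They depend only on $c$ and $\len_c(x)$.

Define $G(x)_{c,j}$ to be the total amount that $c$ pours into row $j$. Going down an edge
$e$ adds to $G$ a nonnegative vector of $\ell_1$ norm $\len(e)$, so $G$ is $1$-Lipschitz.
When $Q=2$, each $\gamma_c$ is a descending path, and therefore
\begin{equation}\label{eq:isometry}
\|G(x)-G(y)\|_1=\sum_c|\len_c(x)-\len_c(y)|=d_T(x,y).
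\end{equation}

If $\len_c(x)>0$, let $i_c$ be the highest level at which $c$ opens a box, let $J_c$ be the
set of rows in which it opens a box, and put $n_c=|J_c|$. The set $J_c$ only grows with
$\len_c(x)$, so it is determined by $c$ and $n_c$. We denote it by $J(c,n_c)$, and put
$J(c,0)=\emptyset$.

\begin{lemma}\label{lem:boxes}
Let $\len_c(x)>0$. The following hold for the walk to $x$.
\begin{enumerate}
\item[(a)] When $c$ opens a box of level $i$, all boxes $(i',j)$ with $i'<i$ and
$j\le\varphi(c)$ have already been opened. In particular, the boxes of each row are opened in
increasing order of level. No box is opened twice.
\item[(b)] The boxes opened by $c$ have total capacity at most $2\,\len_c(x)$. The boxes
filled by $c$ have total capacity at least $\len_c(x)/2$.
\item[(c)] In each row $j\in J_c$, the color $c$ opens a box of level $i_c$ or $i_c-1$.
Moreover,
$$n_c2^{i_c}\le4\,\len_c(x)\qquad\text{and}\qquad G(x)_{c,j}\le2^{i_c+1}.$$
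\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the rule. For (b), let $F$ and $F'$ be the total capacities of
the boxes filled and opened by $c$. Since $c$ fills $(i,\varphi(c))$ for all $i<i_c$, we have
$F\ge2^{i_c}$. At most one opened box is not filled, so
$F\le\len_c(x)\le F'\le F+2^{i_c}\le2F$.

For (c), suppose that $c$ opens $(i,j)$ with $i<i_c-1$. By (a), the box $(i_c-1,j)$ is opened
after $(i,j)$ and before $c$ reaches level $i_c$. Hence it is opened by $c$. It follows that
$n_c2^{i_c-1}\le F'\le2\,\len_c(x)$. The last bound is a geometric sum.
\end{proof}

\subsection{Configurations}\label{sec:config}

Fix distinct $x,y\in V$. The colors on $P_x$ form a descending chain starting at $c_0$; for
$x=r$ we take this chain to be $(c_0)$. Let $a$ be the last color common to the chains of $x$
and $y$, and let $X$ and $Y$ be the parts of the two chains after $a$. For $c\in X$, the
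symbols $\len_c,i_c,J_c,n_c,G_{c,j}$ refer to the walk to $x$. For $c\in Y$ they refer to the
walk to $y$. Let $x'$ and $y'$ be the last vertices of $\gamma_a$ on $P_x$ and $P_y$. Then
$$
d_T(x,y)=d_0+d_1,\qquad\text{where}\quad d_0=d_T(x',y'),\quad d_1=\sum_{c\in X\cup Y}\len_c .
$$
The vector $G(x)-G(y)$ is supported on the colors in $\{a\}\cup X\cup Y$.

For $i\in\Z$, let $X_i$ be the shortest initial segment of $X$ that contains every $c\in X$
with $i_c\ge i$. Define $Y_i$ in the same way. If $X_i\cup Y_i\ne\emptyset$, the
{\em configuration} of the pair at level $i$ is
$$
S_i=\big(a,X_i,Y_i,(m_c)_{c\in X_i\cup Y_i}\big),\qquad
m_c=\begin{cases}n_c&\text{if }i_c\ge i,\\0&\text{otherwise.}\end{cases}
$$
A configuration does not record $x$, $y$, or $i$. Let $\cS$ be the set of all configurations
that arise in this way. Each pair gives at most $2H$ of them, so $|\cS|\le2Hn^2$. For
$S\in\cS$, call $a$ the {\em top color} of $S$, let $U(S)$ be the union of its two chains,
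and put
$$
K(S)=\sum_{c\in U(S)}\kappa(c),\qquad N(S)=\sum_{c\in U(S)}m_c,\qquad Z(S)=K(S)+N(S).
$$
For a fixed pair, we write $K_i,N_i,Z_i$ for the values at $S_i$. We set them to zero if
$X_i\cup Y_i=\emptyset$.

The next lemma says that the configurations of a pair are small in comparison with its
distance.

\begin{lemma}\label{lem:cost}
For every pair $x\ne y$,
$$
\sum_{i\in\Z}2^iK_i\le4d_1,\qquad\sum_{i\in\Z}2^iN_i\le8d_1,\qquad
\sum_{i\in\Z}2^iN_i^2\le128Hd_1 .
$$
In particular, $\sum_i2^iZ_i\le12d_1$.
\end{lemma}

\begin{proof}
Suppose that $X_i$ is nonempty, with last color $c$. Then $i_c\ge i$. By Lemma
\ref{lem:boxes}(a), the walk to $x$ opens all boxes $(i-1,j)$ with
$\varphi(a)<j\le\varphi(c)$. The ancestors of $a$ cannot use these rows, so these boxes are
opened by colors of $X$. Their number is $\varphi(c)-\varphi(a)=\sum_{b\in X_i}\kappa(b)$.
The same holds for $Y$. Summing capacities and using Lemma \ref{lem:boxes}(b) gives
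$\sum_i2^{i-1}K_i\le2d_1$.

By Lemma \ref{lem:boxes}(c), $\sum_i2^iN_i=\sum_{c\in X\cup Y}n_c2^{i_c+1}\le8d_1$.

Finally, $N_i-N_{i+1}$ counts the pairs $(c,j)$ with $c\in X\cup Y$, $i_c=i$, and $j\in J_c$.
Each such pair accounts for a box of level $i$ or $i-1$, and each of the two walks opens a
box at most once. Thus $N_i-N_{i+1}\le4H$, and
$$
\sum_i2^iN_i^2=2\sum_i2^i(N_i^2-N_{i+1}^2)\le16H\sum_i2^iN_i\le128Hd_1 .\qedhere
$$
\end{proof}

\subsection{The Local Lemma argument}

We use the Local Lemma \cite{EL75} together with its algorithmic form \cite{MT10}.

\begin{theorem}\label{thm:LLL}
Let $\mathcal A$ be a finite family of events, each determined by a specified subset of a
finite collection of independent random variables. Write $A\sim B$ if $A\ne B$ and their
subsets meet. Suppose that $\omega:\mathcal A\to(0,1)$ satisfies
$\pr(A)\le\omega(A)\prod_{B\sim A}(1-\omega(B))$ for every $A$. Then some outcome avoids all
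the events. Repeatedly resampling the variables of an event that occurs finds such an outcome
after at most $\sum_A\omega(A)/(1-\omega(A))$ steps in expectation.
\end{theorem}

\begin{lemma}\label{lem:local}
Attach an independent random variable to each color. For each $S\in\cS$, let $\mathcal E_S$
be an event determined by the variables of the top color of $S$ and of the colors in $U(S)$.
If $\pr(\mathcal E_S)\le Q^{-22Z(S)}$ for all $S$, then some outcome avoids every
$\mathcal E_S$, and $O(n)$ resampling steps find one in expectation.
\end{lemma}

\begin{proof}
Let $\omega(S)=(8Q)^{-Z(S)}$. If the top color and the two chains are fixed, then summing
over all $m_c\ge0$ gives at most $\prod_{c\in U(S)}(4Q)^{-\kappa(c)}$. So give each color $c$
the weight $(4Q)^{-\kappa(c)}\le\frac18$, and each chain the product of the weights of its
colors. By Lemma \ref{lem:colors}(b), the children of any color have total weight at most
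$\frac14$. Hence the descending chains that start at a child of a given color, together with
the empty chain, have total weight at most $\frac43$.

Fix a color $c$. The configurations with top color $c$ have total $\omega$-weight at most
$(\frac43)^2$. To specify the chains of a configuration with $c\in U(S)$, choose which chain
contains $c$, the number $g\ge1$ of generations from the top color to $c$, the continuation
below $c$, and the other chain. These configurations have total $\omega$-weight at most
$2\sum_{g\ge1}8^{-g}(\frac43)^2$. Altogether, the configurations involving $c$ have
$\omega$-weight at most $\frac{16}7<3$.

A configuration $S$ involves $|U(S)|+1\le2Z(S)$ colors. Since $1-z\ge e^{-2z}$ on
$[0,\frac12]$,
$$
\omega(S)\prod_{S'\sim S}(1-\omega(S'))\ge(8Q)^{-Z(S)}e^{-12Z(S)}\ge Q^{-22Z(S)},
$$
where we used $8e^{12}<2^{21}$. Now apply Theorem \ref{thm:LLL}, noting that
$\sum_S\omega(S)\le3n$.
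\end{proof}

\section{The embedding}\label{sec:embedding}

In this section we prove Theorem \ref{thm:main}.

\subsection{The construction}

Take $Q=2$, $t=\lceil2000/\e\rceil$, and $k=t^2H\lesssim\e^{-2}\log n$. A {\em token} is a
triple $(c,j,s)$, where $c$ is a color, $j\in[H]$, and $s\in[t]$. Given a function $h$ from
tokens to $[k]$, define $f:V\to\ell_1^k$ by
\begin{equation}\label{eq:f}
f(x)=\frac1t\sum_{(c,j,s)}G(x)_{c,j}\,\mathbf 1_{\{h(c,j,s)\}} .
\end{equation}
By \eqref{eq:isometry}, $f$ is $1$-Lipschitz for every $h$.

For a configuration $S$ with top color $a$, let
$$
\cT(S)=\{(c,j,s):c\in U(S),\ j\in J(c,m_c),\ s\in[t]\},\qquad\cT_a=\{a\}\times[H]\times[t].
$$
List the $tN(S)$ tokens of $\cT(S)$ in any order. Call one a {\em repeat} if its value under
$h$ is also taken by a token of $\cT_a$ or by an earlier token in the list. The number of
repeats is
$$
R(S)=|\cT(S)|-|h(\cT(S))\setminus h(\cT_a)|,
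$$
which does not depend on the order.

\subsection{The probabilistic analysis}

\begin{lemma}\label{lem:hash}
There is a function $h$ such that for all $S\in\cS$,
\begin{equation}\label{eq:repeats}
R(S)\le2N(S)+2N(S)^2/H+16Z(S).
\end{equation}
\end{lemma}

\begin{proof}
Choose the values of $h$ independently and uniformly. Fix $S$ and write $N=N(S)$. Reveal $h$
first on $\cT_a$, and then on $\cT(S)$ one token at a time. Whatever has been revealed, the
next token is a repeat with probability at most $t(H+N)/k=(1+N/H)/t$. Therefore
$$
\E\,e^{R(S)}\le\left(1+(e-1)\frac{1+N/H}t\right)^{tN}\le\exp\left(2N+2N^2/H\right).
$$
By Markov's inequality, \eqref{eq:repeats} fails with probability at most
$e^{-16Z(S)}\le2^{-22Z(S)}$. Apply Lemma \ref{lem:local}, with $h(c,\cdot,\cdot)$ as the
variable attached to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the function $h$ of Lemma \ref{lem:hash} in \eqref{eq:f}, and fix $x\ne y$. Give the
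token $\tau=(c,j,s)$ the signed weight $\lambda_\tau=(G(x)_{c,j}-G(y)_{c,j})/t$. Then
$$
f(x)-f(y)=\sum_\tau\lambda_\tau\mathbf 1_{\{h(\tau)\}}\qquad\text{and}\qquad
\sum_\tau|\lambda_\tau|=d_T(x,y).
$$
Since $\gamma_a$ is a descending path, the nonzero weights in $\cT_a$ all have the same sign.
Every other token of nonzero weight has $c\in X\cup Y$ and $j\in J_c$. List these other
tokens in nonincreasing order of $i_c$, and mark the repeats.

If the marked tokens are deleted, then each coordinate receives weight either only from
$\cT_a$ or from at most one token, so no cancellation occurs. By the triangle inequality,
$$
\|f(x)-f(y)\|_1\ge d_T(x,y)-2\sum_{\tau\text{ marked}}|\lambda_\tau| .
$$
The tokens with $i_c\ge i$ form an initial segment of the list, and this segment is
$\cT(S_i)$. So exactly $R(S_i)$ of them are marked. By Lemma \ref{lem:boxes}(c), a listed
token of color $c$ has $|\lambda_\tau|\le\frac1t\sum_{i\le i_c}2^i$. Using
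\eqref{eq:repeats} and Lemma \ref{lem:cost},
$$
\sum_{\tau\text{ marked}}|\lambda_\tau|
\le\frac1t\sum_i2^i\left(2N_i+\frac{2N_i^2}H+16Z_i\right)
\le\frac{16+256+192}t\,d_1 .
$$
Thus $\|f(x)-f(y)\|_1\ge(1-928/t)\,d_T(x,y)\ge(1-\e/2)\,d_T(x,y)$, and the distortion is at
most $1+\e$.

It remains to discuss the algorithm. If $\e\le1/n$, the isometric embedding already has small
enough dimension, so assume $t\lesssim n$. By Lemma \ref{lem:boxes}(a), the opened boxes are
described by one threshold level per row, so $G$ can be computed in polynomial time by
summing geometric series. The set $\cS$ can then be listed in polynomial time, and each
condition \eqref{eq:repeats} can be checked directly. Lemma \ref{lem:local} bounds the
expected number of resampling steps.
\end{proof}

\section{Sharp bounds}

The lower bounds in Theorems \ref{thm:poly} and \ref{thm:large} were proved in Section
\ref{sec:stars}. We now prove the upper bounds.

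\subsection{Polynomially many points}\label{sec:poly}

Let $\e\le\frac12$ and $n\le\e^{-p}$, and take $Q=2$. Choose a prime $q$ with
$$
210\,p^{3/2}\e^{-1/2}\le q\le420\,p^{3/2}\e^{-1/2},
$$
and put $M=\lceil2p\rceil$ and $B=\lfloor\log_4q\rfloor$. Since $H\le3p\log_2\frac1\e$ and
$B\ge\frac18\log_2\frac1\e$, we have
\begin{equation}\label{eq:params}
q^M\ge n,\qquad q\ge H,\qquad M\le3p,\qquad H/B\le24p .
\end{equation}

\medskip\noindent{\bf The construction.}
The {\em band} of a color $c$ is $\beta(c)=\lceil\varphi(c)/B\rceil$. Its {\em anchor} is its
highest ancestor $u$ with $\varphi(u)>(\beta(c)-2)B$. Then $\varphi(c)-\varphi(u)\le2B-1$.
By Lemma \ref{lem:colors}(c), fewer than $4^B\le q$ colors share a given band and a given
anchor. We may therefore choose shifts $\sigma(c)\in\F_q$ that are distinct for colors with
the same band and anchor.

Assign to the colors $u$ distinct polynomials $\pi_u$ over $\F_q$, of degree at most $M$ and
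with zero constant term. For $u\ne u'$, the difference $\pi_u-\pi_{u'}$ is nonconstant, so it
takes each value at most $M$ times. Fix disjoint sets $I_1,\ldots,I_H\subseteq\F_q$ of size
$\lfloor q/H\rfloor$. For a color $c$ with anchor $u$ and for $j\in[H]$, define
$$
A_{c,j}=\left\{\big(\beta(c),\ \alpha,\ \pi_u(\alpha),\ \alpha',\ \pi_u(\alpha')+\sigma(c)\big):
\alpha\in I_j,\ \alpha'\in\F_q\right\}.
$$
These sets have size $w=q\lfloor q/H\rfloor\ge q^2/(2H)$. They lie in a ground set of size
$\lceil H/B\rceil q^4\lesssim p^7\e^{-2}$. Our embedding is the $1$-Lipschitz map
$$
f(x)=\frac1w\sum_{c,j}G(x)_{c,j}\,\mathbf 1_{A_{c,j}} .
$$

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:poly}]
Since $k(n,1)\le n-1$, it is enough to show that $f$ has distortion at most $1+\e$. Fix
$x\ne y$, with lowest common ancestor $z$. The vectors $G'=G(x)-G(z)$ and $G''=G(y)-G(z)$ are
nonnegative. They are supported on the colors in $X\cup\{a\}$ and $Y\cup\{a\}$ respectively,
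and $a$ occurs in at most one of them. Apply \eqref{eq:overlap} to $f(x)-f(z)$ and
$f(y)-f(z)$. As $\min$ is subadditive in each nonnegative argument, we get
$\|f(x)-f(y)\|_1\ge d_T(x,y)-2W$, where
$$
W=\frac1w\sum_{(c,j),(c',j')}\min(G'_{c,j},G''_{c',j'})\,|A_{c,j}\cap A_{c',j'}| .
$$

In a nonzero term we have $c\ne c'$ and $j=j'$, and $c,c'$ lie in the same band $\beta$.
Their anchors differ, since otherwise their shifts would make the two sets disjoint. If
$\varphi(a)>(\beta-2)B$, then both anchors equal the highest ancestor of $a$ on which
$\varphi$ exceeds $(\beta-2)B$. So only bands with
\begin{equation}\label{eq:far}
(\beta-2)B\ge\varphi(a)
\end{equation}
contribute to $W$. These bands do not contain $a$.

Fix a contributing band $\beta$, and let $\Lambda_\beta$ be the maximum of $2^{i_c}$ over the
colors of $X\cup Y$ in it. The colors of $X$ in this band have a common anchor $u\in X$, and
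those of $Y$ have a common anchor $u'\in Y$. At most $M$ values of $\alpha$ satisfy
$\pi_u(\alpha)=\pi_{u'}(\alpha)$, and each of them lies in at most one set $I_j$. For each
such $\alpha$ and each pair $c,c'$, at most $M$ values of $\alpha'$ give a common point. Also,
each walk opens a box at most once, so for every row $j$, summing over the colors in the band,
$$
\sum_{c\in X,\,c'\in Y}\min(G_{c,j},G_{c',j})
\le\sum_{i,i'\le\log_2\Lambda_\beta}\min(2^i,2^{i'})=6\Lambda_\beta .
$$
The band therefore contributes at most $6M^2\Lambda_\beta/w$ to $W$.

If $\Lambda_\beta=2^i$, then the band contains a color $c\in X_i\cup Y_i$. By \eqref{eq:far},
$$
B\le(\beta-1)B-\varphi(a)<\varphi(c)-\varphi(a)\le K_i .
$$
For a given $i$, at most $K_i/B$ integers $\beta$ satisfy these inequalities. Lemma
\ref{lem:cost} now gives $\sum_\beta\Lambda_\beta\le\sum_i2^iK_i/B\le4d_1/B$. Hence, by
\eqref{eq:params},
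$$
W\le\frac{48M^2H}{Bq^2}\,d_1\le\frac{48\cdot9\cdot24}{210^2}\,\e\,d_1\le\frac\e4\,d_T(x,y).
$$
Thus $\|f(x)-f(y)\|_1\ge(1-\e/2)\,d_T(x,y)$, as required.
\end{proof}

\subsection{Large distortion}\label{sec:large}

\begin{lemma}\label{lem:large}
There is a universal constant $C$ such that for every integer $Q\ge2$, the tree $T$ has a
$Q^C$-embedding into $\ell_1^{5H+2}$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:large}]
If $D\ge2^C$, apply Lemma \ref{lem:large} with $Q=\lfloor D^{1/C}\rfloor$. Otherwise apply
Theorem \ref{thm:main} with $\e=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
For each color $c$, number the leaves of $\gamma_c$ other than $v_c$ by $1,2,\ldots$ in
depth-first order. For an edge $e$ of $\gamma_c$, let $\theta(e)$ be the smallest of these
numbers below $e$, divided by $Q$. Lemma \ref{lem:colors}(a) gives $\theta(e)\in(0,1)$.
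Choose independent uniform vectors $\xi_{c,j}\in[0,1]^4$, and put
$$
\psi(x)=\sum_{e\in P_x}\len(e)\,(1,\theta(e)),\qquad
g_j(x)=\sum_cG(x)_{c,j},\qquad
\Phi_j(x)=\sum_cG(x)_{c,j}\,\xi_{c,j}.
$$
The map $f=(\psi,g_1,\ldots,g_H,\Phi_1,\ldots,\Phi_H)$ into $\ell_1^{5H+2}$ is $7$-Lipschitz.
We will use $\psi$ to control $d_0$, and the other coordinates to control $d_1$.

\medskip\noindent{\bf Choosing the vectors.}
Let $\eta=\frac1{16}Q^{-23\cdot384}$. Fix a configuration $S$ with top color $a$, and a row
$j$. Call $c\in U(S)$ {\em inner} if it is not last in its chain. If $b$ follows $c$ in the
chain, then $G_{c,j}=G(v_b)_{c,j}$, so this number is determined by $S$. Let $W_j$ be the
largest $G_{c,j}$ over the inner colors, or zero if there are none. If $W_j>0$, put
$$
\zeta_j=\frac1{W_j}\sum_{c\text{ inner}}\pm\,G_{c,j}\,\xi_{c,j},
$$
with the sign $+$ on the first chain and $-$ on the second. Consider the following list of at
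most four vectors: $\xi_{a,j}$, the vector $\xi_{b,j}$ for the last color $b$ of each
nonempty chain, and $\zeta_j$ if it is defined. Call row $j$ {\em degenerate for $S$} if one
vector in the list is within Euclidean distance $\eta$ of the span of the others.

These vectors depend on disjoint sets of variables. Each is uniform on an axis-parallel unit
cube, after conditioning, in the case of $\zeta_j$, on all summands except one with
coefficient $\pm1$. The span of the others lies in a hyperplane, whose unit normal has a
coordinate of absolute value at least $\frac12$. So each vector is within $\eta$ of that span
with probability at most $4\eta$. Hence rows are degenerate independently, each with
probability at most $16\eta$.

Let $J(S)=\bigcup_{c\in U(S)}J(c,m_c)$, so that $|J(S)|\le Z(S)$. The probability that more
than $Z(S)/384$ rows of $J(S)$ are degenerate for $S$ is at most
$$
2^{Z(S)}(16\eta)^{Z(S)/384}\le Q^{-22Z(S)} .
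$$
By Lemma \ref{lem:local}, we can fix the vectors so that this happens for no $S\in\cS$.

\medskip\noindent{\bf Bounding $d_1$.}
Fix $x\ne y$ and let $\Delta=\|f(x)-f(y)\|_1$. Let $\mu_j$ be the largest capacity of a box
in row $j$ that is filled by a color of $X\cup Y$, or zero if there is none. The boxes filled
by these colors in row $j$ have total capacity at most $4\mu_j$. By Lemma \ref{lem:boxes}(b),
$\sum_j\mu_j\ge d_1/8$.

A row with $\mu_j=2^{i+1}$ belongs to $J(S_i)$. Discard it if it is degenerate for $S_i$. By
Lemma \ref{lem:cost}, the sum of $\mu_j$ over the discarded rows is at most
$\sum_i2^{i+1}Z_i/384\le d_1/16$. We claim that every remaining row satisfies
\begin{equation}\label{eq:row}
|g_j(x)-g_j(y)|+\|\Phi_j(x)-\Phi_j(y)\|_1\ge\eta\mu_j .
\end{equation}
Let $\mu_j=2^{i+1}$. By symmetry, assume that the box $(i+1,j)$ is filled by a color
$c^*\in X$. Then $c^*\in X_i$. There are two cases.

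\medskip\noindent{\bf Case I:} {\em Some color $c\in(X\cup Y)\setminus(X_i\cup Y_i)$ opens a
box in row $j$.}
That box has level less than $i$. The color $c$ cannot lie in $X$, since it would then come
after $c^*$, contrary to Lemma \ref{lem:boxes}(a). So $c\in Y\setminus Y_i$. The later colors
of $Y$ also stay below level $i$, and the boxes opened earlier in row $j$ on the walk to $y$
have still lower levels. Thus $g_j(y)\le2^i$, whereas $g_j(x)\ge2^{i+1}$. This proves
\eqref{eq:row}.

\medskip\noindent{\bf Case II:} {\em No such color exists.}
Then $\Phi_j(x)-\Phi_j(y)$ is a linear combination of the vectors listed for $S_i$ and row
$j$. One of its coefficients has absolute value at least $G_{c^*,j}\ge\mu_j$: this is the
coefficient of $\xi_{c^*,j}$ if $c^*$ is last in $X_i$, and the coefficient $W_j$ of
$\zeta_j$ otherwise. As the row is not degenerate, the combination has norm at least
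$\eta\mu_j$. This proves \eqref{eq:row} again.

\medskip
Summing \eqref{eq:row} over the remaining rows gives $d_1\le16\Delta/\eta$.

\medskip\noindent{\bf Bounding $d_0$.}
We claim that $\|\psi(x')-\psi(y')\|_1\ge d_0/(2Q)$. If one of $x',y'$ is an ancestor of the
other, the first coordinate shows this. Otherwise, the path between them consists of two
descending branches in $\gamma_a$. By the depth-first numbering, there is a
$\theta_0\in(0,1)$ such that $\theta\le\theta_0-\frac1{2Q}$ on one branch and
$\theta\ge\theta_0+\frac1{2Q}$ on the other. The functional $(z_1,z_2)\mapsto z_2-\theta_0z_1$
has norm one on $\ell_1^2$, and applying it proves the claim.

Since $\psi$ is $2$-Lipschitz, we get $\Delta\ge d_0/(2Q)-2d_1$. Combining the two bounds,
$$
d_T(x,y)=d_0+d_1\le\left(2Q+\frac{16(4Q+1)}\eta\right)\Delta .
$$
As $f$ is $7$-Lipschitz and $Q\ge2$, its distortion is at most $Q^C$ for a universal $C$.
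\end{proof}

\end{document}
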